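# Sharp Computational-Statistical Tradeoffs from Superpolynomial Hardness of NP

Claude

*Autonomous unpublished manuscript*

## Abstract

How many extra samples does computational efficiency cost a learner? Blanc, Koch, Strassle, and Tan (2025) gave classes of VC dimension 1 whose time-efficient PAC learning takes $\Theta(p(n))$ samples, assuming that $\mathsf{NP}$ requires exponential time. Under superpolynomial hardness alone, their lower bound only rules out $O(\log n)$ samples.

We derive polynomial sample lower bounds from superpolynomial hardness against circuits, and obtain:

- **Tradeoffs with the exact leading constant.** If $\mathsf{NP}\not\subseteq\mathsf{P/poly}$, then for every growing $p(n)\le n^{1-\Omega(1)}$ there is a class of VC dimension 1 whose time-efficient sample complexity at error $\varepsilon$ is $(1\pm o(1))\lambda(\varepsilon)p(n)$, for an explicit function $\lambda$. If $\mathsf{NP}$ is mildly hard on average, the same holds for every polynomial $p$.
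- **A gap theorem.** Either polynomial-size circuits learn every $\mathsf{NP}$-enumerable class with $O(\mathrm{VCdim})$ samples, or some such class of VC dimension 1 requires $n^{1-o(1)}$ samples.

The lower bounds hold against improper, nonuniform learners. We also show that no relativizing proof can obtain them from $\mathsf{RP}\ne\mathsf{NP}$.

## 1 Introduction

The VC dimension determines how many samples a learner needs when time is free [BEHW89]. A learner that must run in polynomial time may need many more. This paper asks how large that gap provably is under basic assumptions about $\mathsf{NP}$.

**Known tradeoffs and what they assume.** Decatur, Goldreich, and Ron [DGR00] obtained arbitrary polynomial gaps from cryptographic assumptions. Servedio [Ser99] obtained a gap of $O(1)$ versus almost $n$ samples for a class of decision lists, again from cryptography.

Worst-case assumptions are harder to use. Applebaum, Barak, and Xiao [ABX08] showed that certain standard reductions from $\mathsf{NP}$ to improper learning would collapse the polynomial hierarchy. Later $\mathsf{NP}$-hardness results restrict the size of the hypothesis [Hir22], or add cryptographic and proof-complexity assumptions [GJK26].

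Blanc, Koch, Strassle, and Tan [BKST25] avoided this barrier by bounding the number of samples. For each $p$ they built a class of VC dimension 1 that is efficiently learnable from $O(p(n))$ samples. They showed that an efficient $m$-sample learner puts $\mathsf{NTIME}(p(n))$ in randomized time $2^{O(m)}\mathrm{poly}(n)$. To our knowledge, this is the strongest tradeoff previously based on $\mathsf{NP}$-hardness.

**Is exponential hardness necessary?** The factor $2^{O(m)}$ means that their sample lower bound is the logarithm of the assumed time lower bound. From $\mathsf{RP}\neq\mathsf{NP}$ it rules out $O(\log n)$ samples, and ruling out $n^{0.01}$ samples already takes hardness $2^{n^{\Omega(1)}}$. We show that this loss disappears when $\mathsf{NP}$ is hard for circuits.

## 2 This Work

### 2.1 Tradeoffs from superpolynomial hardness

For $0<\varepsilon<1/2$, define
$$
\lambda(\varepsilon)=\begin{cases}\ln\frac1{2\varepsilon}&\text{if }\varepsilon\ge \frac1{2e},\\[2pt] \frac1{2e\varepsilon}&\text{otherwise.}\end{cases}
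$$

> **Theorem 1** (see Theorem 4 for the formal version). Let $p(n)\to\infty$ be polynomially bounded and efficiently computable. There is an $\mathsf{NP}$-enumerable class $\mathcal C_p$ on $n+O(\log n)$ variables such that, for all constants $\varepsilon\in(0,1/2)$ and $\eta\in(0,1)$:
>
> **(i) Slow learners need $O(1)$ samples.** $\mathrm{VCdim}(\mathcal C_p)=1$.
>
> **(ii) Fast learners fail below the threshold.** No polynomial-size learner achieves error $\varepsilon$ with $(1-\eta)\lambda(\varepsilon)p(n)$ samples, provided that either
>
> - (a) $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ and $p(n)\le n^{1-\Omega(1)}$, or
> - (b) $\mathsf{NP}$ is mildly hard on average (Definition 5.2).
>
> **(iii) A fast learner succeeds above it.** A polynomial-time algorithm achieves error $\varepsilon$ with $\lceil(1+\eta)\lambda(\varepsilon)p(n)\rceil$ samples.

**Example settings of parameters.** Unless the polynomial hierarchy collapses [KL80], there is a class learnable from $O(1)$ samples for which efficient learning takes $\Theta(n^{0.99})$ samples. Under (b), the exponent can be any constant. Assumption (b) follows from one-way functions secure against circuits [IL90], and is not known to imply them.

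| Assumption | [BKST25] | This work |
|---|---|---|
| $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ | rules out $O(\log n)$ samples | threshold at any $p\le n^{1-\Omega(1)}$ |
| $\mathsf{NP}$ mildly hard on average | rules out $O(\log n)$ samples | threshold at any polynomial $p$ |
| $\mathsf{NTIME}(p)$ needs time $2^{\Omega(p)}$ | $\Theta(p)$ samples | not used |

The lower bound of [BKST25] is stated for a small constant error, and matches their upper bound up to a constant factor. Ours holds for every error below $1/2$ and matches up to a factor $1+o(1)$.

Our assumptions are nonuniform, so they are formally incomparable with the exponential-time assumptions of [BKST25]. We do not recover the exponential running-time bounds that those assumptions give.

### 2.2 Consequences: a gap theorem, and uniform learners

For nonuniform learners, the assumption $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ is necessary, and any gap at all implies a nearly linear one.

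> **Corollary 2.** Fix a constant error $\varepsilon\in(0,1/2)$.
>
> - If $\mathsf{NP}\subseteq\mathsf{P/poly}$, polynomial-size learners learn every $\mathsf{NP}$-enumerable class $\mathcal C$ with $O(\mathrm{VCdim}(\mathcal C))$ samples. (This is the argument of [PV88].)
> - Otherwise, there is an $\mathsf{NP}$-enumerable class of VC dimension 1 that they cannot learn with $n^{1-\delta}$ samples for any $\delta>0$.

For uniform learners we also strengthen the consequence of having very few samples. The reduction of [BKST25] needs $m$ nondeterministic bits for each instance. In ours, one string serves all instances of a given length.

> **Theorem 3.** Let $n^\delta\le p(n)\le n^{1-\delta}$ for a constant $\delta>0$, and let $\varepsilon,\eta$ be as in Theorem 1. Suppose a polynomial-time algorithm learns $\mathcal C_p$ to error $\varepsilon$ with $m(n)\le(1-\eta)\lambda(\varepsilon)p(n)$ samples.
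>
> Then for some constant $c$ there is a randomized polynomial-time algorithm for $\mathrm{SAT}$ that takes $m(\ell^c)$ bits of advice on inputs of length $\ell$. It never accepts an unsatisfiable formula. For large $\ell$, with probability at least $0.6$ over its coins, a single advice string makes it accept every satisfiable formula of length $\ell$.

Advice that may depend on the coins is the model of Trevisan and Vadhan [TV07]. For $m=O(\log n)$, trying all advice strings gives $\mathsf{RP}=\mathsf{NP}$, as in [BKST25]. For $m=\mathrm{polylog}(n)$ we get polynomial time with polylogarithmic advice, where their reduction gives quasipolynomial time.

### 2.3 Extensions to other settings

Section 9 gives the corresponding tradeoffs for online and uniform-distribution learning. It also gives classes that can be enumerated without any oracle, assuming for instance that $\mathsf{UP}\not\subseteq\mathsf{P/poly}$.

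## 3 Technical Overview

**A class of truth tables.** We keep the template of [BKST25]. A concept is indexed by a string $z$, vanishes on inputs that do not begin with $z$, and stores a table $T_z$ on those that do. A single positive example reveals $z$, so the VC dimension is 1.

In [BKST25], the table encodes a witness for one instance. In our class, $z$ describes a circuit with $\mathrm{SAT}$ gates and $T_z$ is its truth table. The table can therefore hold the answers to many different instances.

**Tables that look random.** We find a distribution on $z$ under which the first $k$ entries of $T_z$ look uniformly random to small circuits, even given $z$. The class then appears to shatter $k$ points, and no efficient learner can beat memorization. Pseudorandom labels play a similar role in [DGR00].

If $\mathsf{NP}\not\subseteq\mathsf{P/poly}$, the minimax theorem gives a distribution on short formulas under which satisfiability is unpredictable. We let $z$ list $k$ independent formulas from it. A hybrid argument places a challenge formula at one position and hardwires the other $k-1$ formulas together with their answers. The reduction never guesses labels, so it does not pay the factor $2^m$.

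This use of minimax follows [Imp95] and is closely related to boosting [Sch90]. That solving many instances with few hints yields small circuits is the theme of work on help bits [ABG03, BEG14].

**More than $n$ points.** An $n$-bit string cannot list more than $n$ formulas. Under assumption (b) we instead let $z$ contain a seed of the Nisan–Wigderson generator [NW94], which specifies polynomially many overlapping instances. We use the fact that this generator stays secure when its seed is revealed [KvMS12].

**The barrier of [ABX08].** As in [BKST25], our reduction applies only to learners with bounded sample complexity. It knows every label but one, and relies on the learner having a good chance of missing that one.

## 4 Discussion and Future Work

Two features of Theorem 1(a) are hard to remove.

The first is nonuniformity. Relative to some oracle, $\mathsf{RP}\ne\mathsf{NP}$ and yet $O(\log n\log\log n)$ samples suffice for every $\mathsf{NP}$-enumerable class of VC dimension 1 (Proposition 8.1).

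The second is the restriction to $p(n)\le n^{1-\Omega(1)}$. Making even $n+3$ table entries look random implies average-case hardness of the polynomial hierarchy (Proposition 8.2). Deriving such hardness from the worst-case hardness of $\mathsf{NP}$ is a major open problem; see [GHLLO26]. This limits our method rather than all methods. We leave open whether $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ alone gives a threshold at every polynomial.

## 5 Preliminaries

**Circuits.** The size of a circuit counts its inputs, gates, and wires. A *$\mathrm{SAT}$-circuit* may also use gates that decide whether their input encodes a satisfiable formula. Formulas may be padded, and $\mathrm{SAT}_\ell$ denotes satisfiability on $\ell$-bit strings.

We fix an efficient encoding of $\mathrm{SAT}$-circuits. A circuit of size $s$ has an encoding of every length $n\ge c_0s\log s$, and an $n$-bit string encodes a circuit of size at most $n$.

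### 5.1 Learning theory

**Definition 5.1 (Learners).** A *size-$t$ learner with $m\ge1$ samples* is a randomized circuit of size $t$ that takes $m$ labeled examples and a point, and outputs a bit. Fixing the examples and the coins defines its hypothesis $h$.

It *learns $\mathcal C$ to error $\varepsilon$* if, for every $f\in\mathcal C$ and every distribution $\mathcal D$, given independent examples from $\mathcal D$ labeled by $f$, it achieves $\Pr_{x\sim\mathcal D}[h(x)\neq f(x)]\le\varepsilon$ with probability at least $2/3$. A family of learners must do so for all large $n$.

Every polynomial-time PAC learner, proper or not, gives a polynomial-size family.

Following [BKST25], a class is *$\mathsf{NP}$-enumerable* if a polynomial-time algorithm with an $\mathsf{NP}$ oracle maps seeds of length $\mathrm{poly}(n)$ to circuits that compute exactly the concepts in the class. We use the fact that outputting any consistent hypothesis from a class of VC dimension $d\geq 1$ learns to constant error with $O(d)$ samples [BEHW89].

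### 5.2 Complexity theory

**Definition 5.2.** $\mathsf{NP}$ is *mildly hard on average* if there are $L\in\mathsf{NP}$ and an integer $a\ge1$ with the following property. For every polynomial $s$, there are infinitely many $\ell$ such that every circuit of size $s(\ell)$ disagrees with $L$ on more than an $\ell^{-a}$ fraction of $\{0,1\}^\ell$.

**Fact 5.3 (Yao's XOR lemma; [AB09, Theorem 19.2]).** There is a constant $c>0$ such that the following holds. Suppose every circuit of size $s$ disagrees with $g:\{0,1\}^\ell\to\{0,1\}$ on more than a $\beta$ fraction of inputs, and let $\gamma>2(1-\beta)^r$. Then every circuit of size $c\gamma^2s/\ell$ agrees with $g(x_1)\oplus\dots\oplus g(x_r)$ on less than a $1/2+\gamma$ fraction of inputs.

**Fact 5.4 ([KL80, BCGKT96, KW98]).** If $\mathsf{NP}\subseteq\mathsf{P/poly}$, then $\mathsf{PH}\subseteq\mathsf{P/poly}$ and $\mathsf{PH}=\mathsf{ZPP}^{\mathsf{NP}}$.

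**Fact 5.5 (List decoding [GS00]).** For every constant $\varepsilon<1/2$ there is a polynomial-time encoder $\mathrm{Enc}:\{0,1\}^N\to\{0,1\}^K$, where $K=\mathrm{poly}(N)$ is a power of two, with the following property. A polynomial-time algorithm, given $y\in\{0,1\}^K$, lists every message whose encoding differs from $y$ in at most $\varepsilon K$ positions.

## 6 The hard concept class and its basic properties

### 6.1 The class $\mathcal C_p$

Write $p=p(n)$ and $b=\lceil\log p\rceil$, and identify $[p]$ with the first $p$ strings of $\{0,1\}^b$.

**Definition 6.1.** For $z\in\{0,1\}^n$ and $i\in[p]$, let $T_z(i)$ be the output on $i$ of the $\mathrm{SAT}$-circuit encoded by $z$. If $z$ does not encode a circuit with $b$ inputs and one output, let $T_z\equiv0$. Define $f_z:\{0,1\}^{n+b}\to\{0,1\}$ by
$$
f_z(z',i)=\begin{cases}T_z(i)&\text{if }z'=z\text{ and }i\in[p],\\0&\text{otherwise,}\end{cases}
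$$
and let $\mathcal C_p=\{f_z:z\in\{0,1\}^n\}$.

### 6.2 Formal statement of Theorem 1

Let $\rho$ be the inverse of $\lambda$, namely the continuous, strictly decreasing function
$$
\rho(\alpha)=\begin{cases}\frac12e^{-\alpha}&\text{if }0\le\alpha\le1,\\[2pt]\frac1{2e\alpha}&\text{if }\alpha\ge1.\end{cases}
$$

**Theorem 4.** *Let $p(n)\to\infty$ be polynomially bounded and computable in time $\mathrm{poly}(n)$.*

*(i) $\mathcal C_p$ is $\mathsf{NP}$-enumerable and has VC dimension 1 for large $n$. Its concepts are decision trees of size $O(n+p)$. It is learnable to error $\varepsilon$ with $O(1/\varepsilon)$ samples in time $2^{O(n)}/\varepsilon$.*

*(ii) Let $k=k(n)\le p(n)$ tend to infinity. Assume that either*

- *(a) $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ and $k\le n^{1-\delta}$ for a constant $\delta>0$, or*
- *(b) $\mathsf{NP}$ is mildly hard on average.*

*Then for every polynomial-size family of learners with $m=m(n)$ samples, there are infinitely many $n$ with a concept in $\mathcal C_p$ and a distribution on which*
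$$
\Pr\big[\text{error}\ge(1-2k^{-1/3})\,\rho(m/k)\big]\ge1-8k^{-1/3}-1/n .
$$

*(iii) There is an algorithm that uses $m$ samples and $\mathrm{poly}(n,m)$ time such that, for every concept in $\mathcal C_p$, every distribution, and every $\varepsilon>\rho(m/p)$,*
$$
\Pr[\text{error}>\varepsilon]\le e^{-\varepsilon m}+\frac{p}{m^2(\varepsilon-\rho(m/p))^2}.
$$

### 6.3 Basic properties: proofs of Theorem 4(i) and 4(iii)

*Proof of (i).* We follow the corresponding proof in [BKST25]. Two points with different prefixes are never both labeled 1. Two points with the same prefix $z$ are labeled $(0,0)$ by every concept other than $f_z$, so they receive at most two labelings. Hence no pair is shattered. If $z$ encodes the constant 1 circuit, the single point $(z,1)$ is shattered.

With a $\mathrm{SAT}$ oracle we can compute $T_z$ in polynomial time. We then output the decision tree that compares the prefix with $z$ and reads $i$.

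The slow learner outputs 0 if it sees no positive example. Otherwise it reads $z$ and computes $T_z$ by brute force. Its error exceeds $\varepsilon$ only if the positive points have mass above $\varepsilon$ and none is drawn, which has probability at most $e^{-\varepsilon m}$. ∎

*Proof of (iii).* The learner first picks uniformly random guesses $g_1,\dots,g_p\in\{0,1\}$. If it sees no positive example, it outputs 0. As above, this case contributes at most $e^{-\varepsilon m}$ to the failure probability.

Otherwise it reads $z$ from a positive example. On $(z,i)$ with $i\in[p]$, its hypothesis gives the observed label if that point was sampled, and $g_i$ if not. Elsewhere it gives 0.

Let $\theta_i$ be the mass of $(z,i)$, where $f_z$ is the target. Let $J_i$ indicate that $(z,i)$ is unsampled and $g_i\ne T_z(i)$. When a positive example is seen, the error equals $X=\sum_i\theta_iJ_i$.

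Define $\varphi(\theta)=\theta e^{-m\theta}$ for $\theta\le1/m$, and $\varphi(\theta)=1/(em)$ for larger $\theta$. This function is concave, nondecreasing, and at least $\theta(1-\theta)^m$. Since $\sum_i\theta_i\le1$, Jensen's inequality gives
$$
\mathbb E X=\tfrac12\sum_i\theta_i(1-\theta_i)^m\le\tfrac p2\,\varphi(1/p)=\rho(m/p).
$$
For $i\neq j$ we have $\mathbb E[J_iJ_j]=\frac14(1-\theta_i-\theta_j)^m\le\mathbb E J_i\cdot\mathbb E J_j$. Therefore
$$
\operatorname{Var}X\le\sum_i\theta_i^2e^{-m\theta_i}\le p/m^2.
$$
Chebyshev's inequality completes the proof. ∎

## 7 Main reduction

**Definition 7.1.** A distribution $Z$ on $\{0,1\}^n$ *$(S,\gamma)$-pseudo-shatters $k$ points* if every ordinary circuit $B$ of size at most $S$ satisfies
$$
\big|\Pr[B(z,T_z(1),\dots,T_z(k))=1]-\Pr[B(z,u)=1]\big|\le\gamma,
$$
where $z\sim Z$ and $u\in\{0,1\}^k$ is uniform and independent of $z$.

### 7.1 Pseudo-shattering forces memorization

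**Lemma 7.2.** *There is a constant $c$ such that the following holds. Let $2\le k\le p$, and suppose $Z$ $(ckt,\gamma)$-pseudo-shatters $k$ points. Then for every size-$t$ learner with $m$ samples, there are a concept in $\mathcal C_p$ and a distribution on which*
$$
\Pr\big[\text{error}\ge(1-2k^{-1/3})\rho(m/k)\big]\ge1-8k^{-1/3}-\gamma .
$$

*Proof.* We use a distribution of the kind introduced in [EHKV89]. Let $\theta=1/\max(k,m)$. The distribution $\mathcal D_z$ puts mass $\theta$ on each of $(z,1),\dots,(z,k)$. It puts the remaining mass on $(\bar z,1)$, where $\bar z$ is $z$ with its first bit flipped.

Set $\pi=(1-\theta)^m$ and $\nu=k\pi/2$. Since $m\le1/\theta$ and $\theta\le1/2$, we have $\pi\ge1/4$ and $\nu\ge k/8$.

Consider the following test on input $(z,y)$, where $y\in\{0,1\}^k$:

1. Draw $m$ points from $\mathcal D_z$. Label $(z,i)$ by $y_i$, and label $(\bar z,1)$ by 0.
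2. Run the learner to obtain $h$.
3. Accept if $h(z,i)\ne y_i$ for at least $(1-k^{-1/3})\nu$ indices $i\in[k]$.

Once the sampled indices and the learner's coins are fixed, this is a circuit of size $O(kt)$. Averaging over these choices, its acceptance probabilities on the two distributions of Definition 7.1 differ by at most $\gamma$.

**Random labels.** Let $y=u$, and let $I_i$ indicate that $(z,i)$ is unsampled and $h(z,i)\ne u_i$. Condition on $z$, the labeled sample, and the coins. Then $h$ is fixed, and the unsampled bits of $u$ are independent and uniform. Hence
$$
\mathbb E I_i=\pi/2,\qquad \mathbb E[I_iI_j]=\tfrac14(1-2\theta)^m\le\pi^2/4\quad(i\ne j).
$$
So $\sum_iI_i$ has mean $\nu$ and variance at most $\nu$. By Chebyshev's inequality, the test rejects with probability at most $k^{2/3}/\nu\le8k^{-1/3}$.

**True labels.** It follows that for some $z$, the test accepts $(z,T_z(1),\dots,T_z(k))$ with probability at least $1-8k^{-1/3}-\gamma$. On this input the learner receives examples from $\mathcal D_z$ labeled by $f_z$. Acceptance means that its error is at least $(1-k^{-1/3})\theta\nu$.

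Using $(1-\theta)e^\theta\ge1-\theta^2$ and $m\theta^2\le1/k$, we get
$$
\theta\nu\ge\tfrac12k\theta e^{-m\theta}(1-m\theta^2)\ge(1-1/k)\,\rho(m/k).
$$
Finally, $(1-k^{-1/3})(1-1/k)\ge1-2k^{-1/3}$. ∎

### 7.2 From a hard function to pseudo-shattering

Both constructions use the hybrid argument of [Yao82, NW94] in the following form.

**Lemma 7.3.** *Let $G:\{0,1\}^w\to\{0,1\}$, and let $\mu$ be a distribution on $\{0,1\}^w$. Let $Q_1,\dots,Q_k$ be ordered $w$-element subsets of $[N]$, any two of which share at most $d$ elements. Let $x\in\{0,1\}^N$ be random, such that each $x|_{Q_j}$ has distribution $\mu$ and is independent of the coordinates outside $Q_j$.*

*Suppose a circuit of size $R$ computes a map $x\mapsto z(x)$ with $T_{z(x)}(i)=G(x|_{Q_i})$ for all $i\in[k]$ and all $x$ in the support. If $z(x)$ does not $(S,\gamma)$-pseudo-shatter $k$ points, then some circuit of size $S+R+O(k(d+1)2^d)$ agrees with $G$ with probability more than $1/2+\gamma/k$ under $\mu$.*

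*Proof.* Let $B$ be a distinguisher. For $0\le j\le k$, let
$$
H_j=\big(z(x),\,G(x|_{Q_1}),\dots,G(x|_{Q_j}),\,u_{j+1},\dots,u_k\big).
$$
After negating $B$ if necessary, some $j$ satisfies $\Pr[B(H_j)=1]-\Pr[B(H_{j-1})=1]>\gamma/k$.

Fix $u_{j+1},\dots,u_k$ and the coordinates of $x$ outside $Q_j$ so as to preserve this gap. The remaining string $v=x|_{Q_j}$ still has distribution $\mu$. Each of the first $j-1$ labels now depends on at most $d$ bits of $v$, so it can be computed by table lookup. We obtain a circuit $B'$ within the stated size bound such that
$$
\Pr[B'(v,G(v))=1]-\Pr[B'(v,u_j)=1]>\gamma/k .
$$
Predict $u_j$ if $B'(v,u_j)=1$, and $1-u_j$ otherwise. This prediction equals $G(v)$ with probability $1/2$ plus the displayed difference. Fix the better value of $u_j$. ∎

### 7.3 Pseudo-shattering from worst-case hardness

The next lemma is standard.

**Lemma 7.4.** *Let $X\subseteq\{0,1\}^\ell$ be nonempty and let $g:X\to\{0,1\}$. Suppose that for every distribution on $X$, some circuit of size at most $s$ agrees with $g$ with probability at least $1/2+\beta$. Then a circuit of size $O(s\ell/\beta^2)$ computes $g$ on all of $X$.*

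*Proof.* By the minimax theorem, there is a distribution on such circuits that is correct on each $x\in X$ with probability at least $1/2+\beta$. By Hoeffding's inequality, the majority of $\lceil\ell/\beta^2\rceil$ independent draws errs on a given $x$ with probability at most $e^{-2\ell}$. Take a union bound over $X$. ∎

**Proposition 7.5.** *There is a constant $c$ such that the following holds whenever $k\le p$, $b\le\ell$, and $ck\ell\log n\le n$. If no distribution $(S,1/n)$-pseudo-shatters $k$ points, then $\mathrm{SAT}_\ell$ has a circuit of size $Sn^c$.*

*Proof.* Given $x=(x_1,\dots,x_k)\in(\{0,1\}^\ell)^k$, build a $\mathrm{SAT}$-circuit that has $x$ hardwired. On input $i\in[k]$, it selects $x_i$ and applies one $\mathrm{SAT}$ gate. Its size is $O(k(\ell+b))=O(k\ell)$, so it has an $n$-bit encoding $z(x)$. The map $x\mapsto z(x)$ has circuits of size $\mathrm{poly}(n)$.

Let $\mu$ be any distribution on $\{0,1\}^\ell$, and draw the $x_i$ independently from $\mu$. Apply Lemma 7.3 with $G=\mathrm{SAT}_\ell$, with the $k$ blocks as the sets $Q_i$, and with $d=0$. It gives a circuit of size $S+\mathrm{poly}(n)$ that agrees with $\mathrm{SAT}_\ell$ with probability more than $1/2+1/(nk)$ under $\mu$.

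The size bound does not depend on $\mu$, so Lemma 7.4 applies. Since $k,\ell\le n$, the resulting circuit has size $S\cdot\mathrm{poly}(n)$. ∎

### 7.4 Pseudo-shattering from average-case hardness

**Proposition 7.6.** *Suppose $\mathsf{NP}$ is mildly hard on average, and let $k(n)\le p(n)$. For every polynomial $S$, there are infinitely many $n$ for which some distribution $(S(n),1/n)$-pseudo-shatters $k(n)$ points.*

*Proof.* Take $L$ and $a$ from Definition 5.2. For a length $\ell$ chosen below, let $r=\ell^{a+1}$ and $w=r\ell$. Let $G:\{0,1\}^w\to\{0,1\}$ be the XOR of $L$ on $r$ blocks of length $\ell$.

**The design.** Let $q$ be the power of two with $w\le q<2w$, and fix distinct $e_1,\dots,e_w\in\mathbb F_q$. Put $d=\lceil b/\log q\rceil$. Pad each $i\in\{0,1\}^b$ with zeros and read it as the coefficient list of a polynomial $P_i$ over $\mathbb F_q$ of degree less than $d$. Define
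$$
Q_i=\{(e_j,P_i(e_j)):j\in[w]\}\subseteq\mathbb F_q^2.
$$
Distinct sets share fewer than $d$ elements.

**The concept.** For $x\in\{0,1\}^{q^2}$, build a $\mathrm{SAT}$-circuit that has $x$ hardwired. On input $i$, it computes $Q_i$, looks up $x|_{Q_i}$, and evaluates $G$. Its size is at most $(\ell b)^{c_1}$, for a constant $c_1\geq 1$ that depends only on $L$ and $a$.

Choose $\ell=\lfloor n^{1/(2c_1)}\rfloor$. Since $b=O(\log n)$, for large $n$ this circuit has an $n$-bit encoding $z(x)$, computable from $x$ in size $\mathrm{poly}(n)$. Also $d=O(1)$.

**Security.** Let $x$ be uniform, and suppose that $z(x)$ fails to pseudo-shatter for all large $n$. Lemma 7.3 gives circuits of size $\mathrm{poly}(n)$ that agree with $G$ on more than a $1/2+1/(nk)$ fraction of inputs. For large $n$,
$$
1/(nk)>2e^{-\ell}\ge2(1-\ell^{-a})^r.
$$
By Fact 5.3, circuits of size $\mathrm{poly}(n)=\mathrm{poly}(\ell)$ then compute $L$ on all but an $\ell^{-a}$ fraction of $\{0,1\}^\ell$. Every large $\ell$ arises from some $n$, which contradicts Definition 5.2. ∎

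## 8 Proof of Theorem 4 and its corollaries

*Proof of Theorem 4.* Parts (i) and (iii) were proved in Section 6.3. For (ii), let $t(n)$ be the size of the learner, and let $S$ be a polynomial with $S\ge ckt$, where $c$ is from Lemma 7.2. By that lemma, it suffices to find infinitely many $n$ with a distribution that $(S(n),1/n)$-pseudo-shatters $k$ points.

Under (b), this is Proposition 7.6. Under (a), take $\ell=\lfloor n^{\delta/2}\rfloor$, which meets the conditions of Proposition 7.5 for large $n$. Every large $\ell$ arises from some $n$. If only finitely many $n$ had such a distribution, $\mathrm{SAT}$ would therefore have polynomial-size circuits. ∎

*Proof of Theorem 1.* Take $k=p$. The function $\rho$ is strictly decreasing and $\rho(\lambda(\varepsilon))=\varepsilon$.

If $m\le(1-\eta)\lambda(\varepsilon)p$, then $\rho(m/p)$ exceeds $\varepsilon$ by a constant. By Theorem 4(ii), the learner succeeds with probability $o(1)$ along an infinite sequence of $n$.

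If $m=\lceil(1+\eta)\lambda(\varepsilon)p\rceil$, then $\rho(m/p)$ is below $\varepsilon$ by a constant. By Theorem 4(iii), the failure probability is $O(1/p)$. ∎

### 8.1 The gap theorem and uniform learners

*Proof of Corollary 2.* A seed whose concept is consistent with a given sample can be found in polynomial time with a $\mathsf{PH}$ oracle. So can the circuit for that concept. If $\mathsf{NP}\subseteq\mathsf{P/poly}$, Fact 5.4 gives polynomial-size circuits for both tasks, and [BEHW89] gives the sample bound.

If $\mathsf{NP}\not\subseteq\mathsf{P/poly}$, take $p(n)=n$ and apply Theorem 4(ii) with $k=\lfloor n^{1-\delta/2}\rfloor$. For $m\le n^{1-\delta}$ we have $\rho(m/k)\to1/2$. ∎

*Proof of Theorem 3.* We use the learner twice. First, by Theorem 1(ii), its existence implies $\mathsf{NP}\subseteq\mathsf{P/poly}$. Second, we apply the decoding reduction of [BKST25] to a circuit for $\mathrm{SAT}$ in place of a witness.

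Let $W_\ell$ be the lexicographically first description, of a suitable fixed polynomial length, of an ordinary circuit for $\mathrm{SAT}_\ell$. Let $E_\ell=\mathrm{Enc}(W_\ell)\in\{0,1\}^K$, using the code of Fact 5.5. The language $\{(1^\ell,i):E_\ell(i)=1\}$ lies in $\mathsf{PH}$, and hence in $\mathsf{ZPP}^{\mathsf{NP}}$ by Fact 5.4.

Amplify this algorithm and hardwire its coins. In randomized polynomial time, we can thus build a $\mathrm{SAT}$-circuit of size $\mathrm{poly}(\ell)$ that, with probability at least $0.99$, outputs $E_\ell(i)$ for every $i\in[K]$. Choose $c$ so large that, for $n=\ell^c$, this circuit has an $n$-bit encoding $z$ and $K\le p(n)$.

On a formula of length $\ell$, the algorithm proceeds as follows.

1. Build $z$, and draw $m(n)$ uniform indices from $[K]$.
2. Use the advice bits as the labels of the corresponding points $(z,i)$. Run the learner, with a polynomial clock, to obtain $h$.
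3. List-decode $(h(z,i))_{i\in[K]}$.
4. Use each listed circuit to search for a satisfying assignment by self-reduction. Accept if one is found and verified.

Step 4 ensures that no unsatisfiable formula is accepted. If the advice consists of the true labels, then the list contains $W_\ell$ with probability at least $0.99\cdot\frac23>0.6$. In that case every satisfiable formula is accepted. Steps 1–3, and hence the true labels, do not depend on the formula. ∎

### 8.2 Limits on weakening the assumptions

**Proposition 8.1.** *Relative to some oracle, $\mathsf{RP}\ne\mathsf{NP}$, and every $\mathsf{NP}$-enumerable class of VC dimension 1 is learnable to constant error in polynomial time with $O(\log n\log\log n)$ samples.*

*Proof.* We follow [BGS75]. Let $g(n)=\lceil\log n\log\log n\rceil$. The oracle is the disjoint union of $\mathrm{TQBF}$ and a set $B$ built in stages. The language
$$
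\Lambda=\{1^n:1^n0\kappa\in B\text{ for some }\kappa\in\{0,1\}^{g(n)}\}
$$
is in relativized $\mathsf{NP}$.

At stage $j$, consider the $j$th clocked randomized polynomial-time machine. Choose $n_j>2^{n_{j-1}}$ larger than every query length of earlier stages, and so large that the machine makes fewer than $2^{g(n_j)}/3$ queries on $1^{n_j}$. If it accepts with positive probability under the current $B$, add nothing. Otherwise, add a string $1^{n_j}0\kappa$, with $|\kappa|=g(n_j)$, that it queries with probability less than $1/3$. In both cases it is not an $\mathsf{RP}$ machine for $\Lambda$.

Now let $\mathcal C$ be a class as in the statement. Enumerating and evaluating its concepts involves only strings of $B$ of length $n^{O(1)}$. The longest such string is described by $O(g(n))$ bits. By the spacing of the $n_j$, all the others together take $O(\log n)$ bits. So there are $2^{O(g(n))}$ candidates for the relevant part of $B$.

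Running the clocked enumerator with each candidate defines a class. Let $\mathcal H\supseteq\mathcal C$ be the union of those classes that have VC dimension at most 1. By the Sauer–Shelah lemma, $\mathcal H$ induces at most $2^{O(g(n))}(m+1)$ labelings on $m$ points. Hence its VC dimension is $O(g(n))$.

A consistent member of $\mathcal H$ can be found and evaluated in polynomial space, and so in polynomial time with $\mathrm{TQBF}$. Apply [BEHW89]. ∎

An *errorless heuristic* outputs either the correct answer or $\bot$. The next argument is a familiar one from meta-complexity [Hir18].

**Proposition 8.2.** *Let $p(n)\ge n+3$. Suppose every language in $\Sigma_2^p$ has polynomial-size errorless heuristics that output $\bot$ on at most $1/4$ of the inputs of each length. Then for some polynomial $S$, no distribution $(S(n),1/2)$-pseudo-shatters $n+3$ points.*

*Proof.* Consider the language of strings $y$ that have length $n+3$ and are a prefix of $T_z$ for some $z\in\{0,1\}^n$. It lies in $\Sigma_2^p$ and has density at most $1/8$. Its heuristic answers "no" on at least $5/8$ of all strings, but never on a prefix of a table. ∎

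## 9 Extensions to other settings

### 9.1 Uniform distribution

Let $p$ be a power of two, and let $\mathcal U_p$ consist of the tables $T_z$, viewed as functions on $\{0,1\}^b$. Efficiency is still measured in $n$.

**Theorem 5.** *$\mathcal U_p$ is $\mathsf{NP}$-enumerable, has VC dimension at most $n$, and is learnable in polynomial time to constant error with $O(p)$ samples. If $\mathsf{NP}$ is mildly hard on average, no polynomial-size family learns it to a constant error below $1/(2e)$ with $p$ samples, even under the uniform distribution.*

*Proof.* There are at most $2^n$ tables. The upper bound is Theorem 4(iii), with a dummy prefix added to the examples.

For $m=k=p$, the distribution $\mathcal D_z$ in Lemma 7.2 is uniform on $\{z\}\times[p]$. By discarding prefixes, a uniform-distribution learner for $\mathcal U_p$ learns $f_z$ under $\mathcal D_z$. Lemma 7.2 and Proposition 7.6 rule this out, since $\rho(1)=1/(2e)$. ∎

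### 9.2 Online learning

**Theorem 6.** *$\mathcal C_p$ has Littlestone dimension 1, and a randomized polynomial-time online learner makes at most $p/2+1$ mistakes in expectation. Under either assumption of Theorem 1(ii), every family of randomized polynomial-size online learners makes $(1/2-o(1))p$ expected mistakes on some concept and sequence, for infinitely many $n$.*

*Proof.* Predict 0 until the first mistake, which reveals $z$. An unbounded learner then makes no further mistakes. An efficient learner remembers the labels it has seen, flips a coin on each new point of $\{z\}\times[p]$, and predicts 0 elsewhere.

For the lower bound, consider the test that presents $(z,1),\dots,(z,p)$ with labels $y$, and accepts if the learner makes at least $p/2-p^{2/3}$ mistakes. For uniform $y$, the number of mistakes is $\mathrm{Binomial}(p,1/2)$, so the test accepts with probability $1-o(1)$.

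The test has polynomial size. The proof of Theorem 4(ii) gives pseudo-shattering distributions against it for infinitely many $n$. For these $n$, the test accepts some $(z,T_z)$ with probability $1-o(1)$. ∎

### 9.3 Classes enumerable without an oracle

**Theorem 7.** *Suppose there are disjoint sets $Y_0,Y_1\in\mathsf{NP}$ that no polynomial-size circuit family separates. Let $p$ be as in Theorem 4, with $p(n)\le n^{1-\delta}$. Then some class of VC dimension at most 1, enumerable in polynomial time with no oracle, satisfies the conclusions of Theorem 1(ii) and (iii).*

Such sets exist if $\mathsf{UP}\not\subseteq\mathsf{P/poly}$: let $Y_\sigma$ contain the pairs $(x,j)$ such that the unique witness for $x$ has $j$th bit $\sigma$ [GS88].

*Proof.* Let $\ell=\lfloor n^\delta\rfloor$, and read $z$ as strings $x_1,\dots,x_p\in\{0,1\}^\ell$ followed by padding. If every $x_i$ lies in $Y_0\cup Y_1$, let $T_z(i)$ be the bit $\sigma$ with $x_i\in Y_\sigma$. Otherwise let $T_z\equiv0$. The class consists of the resulting concepts $f_z$ and the zero function.

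A seed consists of $z$, the claimed bits, and a witness for each claim. The enumerator outputs $f_z$ if all witnesses verify, and the zero function otherwise.

The VC bound, Theorem 4(iii), and Lemmas 7.2 and 7.3 use only the way $f_z$ is built from $T_z$, so they still apply. Suppose a polynomial-size learner succeeds below the threshold. By Lemma 7.2, there is a polynomial $S$ such that no distribution $(S(n),1/n)$-pseudo-shatters $p$ points for large $n$.

Apply Lemma 7.3 with disjoint blocks to each distribution on $(Y_0\cup Y_1)\cap\{0,1\}^\ell$, taking $G$ to be the indicator of $Y_1$. Lemma 7.4 then gives polynomial-size circuits that separate $Y_0$ from $Y_1$ at every large length, a contradiction. ∎
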